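\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cfr}{\textsc{Cycle-Free Reviewing}\xspace}
\newcommand{\construction}{\smallskip\noindent\textbf{Construction.}\ }
\newcommand{\fwd}{\smallskip\noindent\textbf{($\Rightarrow$)}\ }
\newcommand{\bwd}{\smallskip\noindent\textbf{($\Leftarrow$)}\ }

\title{Cycle-Free Reviewing is Hard for Simple Reasons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boehmer, Bredereck, and Nichterlein [AAAI '22] proved that assigning reviewers without creating short review cycles is NP-hard in four restricted settings. We prove all four theorems at full strength by three short reductions from textbook problems. In particular, a single reduction from \textsc{Clique} settles both the case without conflicts of interest and the case where only co-authorship causes conflicts. On the positive side, we derive their guarantee for a greedy algorithm from one inequality. This yields a weaker sufficient condition, and it reveals a degenerate parameter range in which the guarantee is false as originally stated.
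\end{abstract}

\section{Introduction}
Reviewers who are assigned to one another's papers can trade favorable reviews. Boehmer, Bredereck, and Nichterlein~\cite{BBN} formalized the task of preventing this as \cfr. It asks for a review assignment with no short cycle of agents in which everyone reviews a paper of the next agent.

Their central result is that the problem remains NP-hard under strong restrictions. It is hard when qualifications are sparse, when everybody may review everything, when only co-authorship causes conflicts, and when each agent writes one paper alone and has four potential reviewers~\cite[Theorems~1--4]{BBN}. They complement this with a degree condition under which a greedy algorithm succeeds~\cite[Theorem~5]{BBN}. As they do not single out one of these theorems, we treat all five and keep their numbering.

\subsection{Related Work}
Review cycles are penalized in the assignment framework of Cui et al.~\cite{Cui}, and Xing and Brian~\cite{XB} test how much protection their absence gives. We know of no proofs of the five theorems other than those in~\cite{BBN}.

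The case of one single-author paper per agent goes back to Barrot et al.~\cite{Barrot}. With one review per paper, it is the problem of covering a digraph by long cycles. Without degree bounds, this has long been known to be NP-hard~\cite[GT13]{GJ}; Manthey~\cite{Manthey} classifies all sets of permitted lengths. The orientation problem behind Theorem~\ref{th:four} is related to balanced vertex ordering, which is NP-hard for maximum degree four~\cite{KKW}. We use none of these results.

We do borrow several ideas. The rings in Theorem~\ref{th:sparse} adapt the standard reduction from \textsc{3-Sat} to directed \textsc{Hamiltonian Cycle}~\cite[Section~8.5]{KT}. Theorems~\ref{th:full} and~\ref{th:cof} view a subgraph problem as a graph packing problem in the sense of Sauer and Spencer~\cite{SS}. The following come from~\cite{BBN}: forcing one review by counting (Theorem~\ref{th:full}), the four-vertex gadget and the pairing of a clause with its negation (Theorem~\ref{th:four}), and the algorithm with its exchange argument (Theorem~\ref{th:exists}).

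\subsection{Outline and Contributions}
Section~\ref{sec:hard} contains the three reductions.
\begin{enumerate}
\item For sparse qualifications, we start from ordinary \textsc{3-Sat} instead of a bounded-occurrence variant. A clause becomes one agent instead of five, and one author per paper suffices.
\item For the two dense settings, we use one instance built from \textsc{Clique}. In~\cite{BBN}, the first setting takes five lemmas, with color classes of staggered sizes and a special agent for each. The second takes a separate construction on top of their Theorem~1. Here, both follow in a few lines from one short lemma.
\item For four potential reviewers, we reduce directly from \textsc{Monotone Not-All-Equal 3-Sat}. This removes the intermediate problem \textsc{Two-in-Four-Satisfiability}, the appeal to a bounded-occurrence hardness result, and the induction along all variable gadgets.
\end{enumerate}
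Section~\ref{sec:easy} treats the greedy algorithm. There our proof is a streamlined version of the original one, not a different argument. It needs two hypotheses instead of four.

Our only outside ingredients are the NP-hardness of \textsc{3-Sat} and \textsc{Clique}~\cite{GJ} and of \textsc{Monotone Not-All-Equal 3-Sat}~\cite{Lovasz,Schaefer}.

\section{Preliminaries}
We use the model of~\cite{BBN}. There are $n_A$ agents~$A$ and $n_P$ papers~$P$. We have $(a,p)\in E_A$ if $a$ is qualified to review~$p$, and $(p,a)\in E_P$ if $a$ is an author of~$p$. As in~\cite{BBN}, a paper may have no author in~$A$. Table~\ref{tab} lists the degree parameters.

An \emph{assignment} is a set $E'\subseteq E_A$ of \emph{reviews}. It is \emph{$c$-$d$-valid} if every agent reviews at most $c$ papers and every paper has exactly $d$ reviewers. A \emph{review cycle of length~$\ell$} is a directed cycle with $2\ell$ edges in $E'\cup E_P$. The assignment is \emph{$z$-cycle-free} if it has no review cycle of length at most~$z$.

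\begin{center}
\begin{minipage}{0.9\linewidth}
\cfr\\
\textbf{Input:} $A$, $P$, $E_A$, $E_P$, and positive integers $c$, $d$, $z$.\\
\textbf{Question:} Does a \emph{solution}, that is, a $c$-$d$-valid $z$-cycle-free assignment, exist?
\end{minipage}
\end{center}

\begin{table}[t]
\centering
\caption{Degree parameters}\label{tab}
\begin{tabular}{ll}
\toprule
$\Delta_A^-$ & largest number of papers written by one agent\\
$\Delta_P^+$ & largest number of authors of one paper\\
$\Delta_A^+$, $\delta_A^+$ & largest and smallest number of papers an agent is qualified for\\
$\Delta_P^-$, $\delta_P^-$ & largest and smallest number of agents qualified for a paper\\
\bottomrule
\end{tabular}
\end{table}

All instances in Section~\ref{sec:hard} have $n_A=n_P$ and $c=d$, so in a valid assignment every agent reviews \emph{exactly} $c$ papers. If authorship is a bijection, we identify agents with their papers. The instance is then a digraph with an arc $u\to v$ whenever $u$ is qualified to review~$v$, and review cycles are ordinary directed cycles.

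\section{NP-Hardness by Three Direct Reductions}\label{sec:hard}

\subsection{Sparse Qualifications}
We begin with the setting where all parameters are small. The case $\Delta=2$ below is~\cite[Theorem~1]{BBN}. The proof rests on the fact that an even cycle has just two perfect matchings.

\begin{theorem}\label{th:sparse}
Let $z\ge2$ and $\Delta\in\{1,2\}$. \cfr is NP-hard even if $\Delta_A^+=\Delta_P^-=3$, $\Delta_A^-=\Delta_P^+=\Delta$, $n_A=n_P$, $c=d=1$, and nobody is qualified for a paper of a co-author.
\end{theorem}

\begin{proof}
Take a \textsc{3-Sat} formula with clauses $C_1,\dots,C_m$, each on three distinct variables. First let $\Delta=1$, so that the instance is a digraph and there are no co-authors.

\construction For each variable $x$, create a \emph{ring} of vertices $x_i$, indexed modulo $4(m+z)$, with arcs in both directions between consecutive vertices. For each clause $C_j$, create a vertex $y_j$ and three \emph{detours}:
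\[
x_{4j}\to y_j\to x_{4j+1}\quad\text{if } x\in C_j,
\qquad
x_{4j}\to y_j\to x_{4j-1}\quad\text{if } \bar x\in C_j .
\]
All in- and out-degrees are at most three, with equality at $y_j$.

\fwd Given a satisfying assignment, let every $x_i$ review $x_{i+1}$ if $x$ is true, and $x_{i-1}$ if $x$ is false. In each clause $C_j$, pick a true literal, say on variable $x$, and replace the arc leaving $x_{4j}$ by the detour. The result is valid. Each of its cycles contains a whole ring and is thus longer than~$z$.

\bwd Consider a solution. The odd-indexed vertices of a ring can only review their ring neighbors, so their reviews form a perfect matching of the ring. Hence, either every odd-indexed $x_i$ reviews $x_{i+1}$, in which case we set $x$ to true, or every one reviews $x_{i-1}$, in which case we set $x$ to false.

Let $x_{4j}$ be the reviewer of $y_j$, and suppose that $x\in C_j$. No detour ends in $x_{4j-1}$, and $x_{4j}$ is busy, so $x_{4j-1}$ is reviewed by $x_{4j-2}$. As it cannot return this review, $x_{4j-1}$ reviews $x_{4j}$. Thus $x$ is true. Symmetrically, if $\bar x\in C_j$, then $x_{4j+1}$ reviews $x_{4j}$ and $x$ is false. So every clause is satisfied.

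\smallskip
For $\Delta=2$, add a separate component with four agents and four papers. Two of the agents jointly write two papers, for which only the other two are qualified. The first two agents are qualified only for the remaining two papers, which have no author. This component has a valid assignment and admits no review cycle.
\end{proof}

\subsection{No Conflicts, or Only Co-Author Conflicts}
For the dense settings, we use two groups of agents. If each group has to review the papers of the other, then avoiding cycles of length two means embedding one authorship pattern into the complement of the other.

Let $(G=(V,E),k)$ with $3\le k\le |V|$ be an instance of \textsc{Clique}, and write $n=|V|$ and $m=|E|$. Adding $\binom k2$ isolated edges and then enough isolated vertices does not change the answer. So we may assume that $m\ge\binom k2$, that $n\ge m+3\ge 6$, and that no vertex lies on all edges.

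\construction There are \emph{slot agents} $b_1,\dots,b_n$ and an \emph{edge agent} $a_e$ for each $e\in E$. There are also $n+m$ papers:
\begin{itemize}
\item for each $v\in V$, a \emph{vertex paper} $p_v$, written by all $a_e$ with $v\notin e$;
\item a set $Q$ of $m$ further papers. For each pair $\{i,j\}\subseteq\{1,\dots,k\}$, it contains a paper $q_{ij}$ written by $b_i$ and $b_j$. Its other papers have no author.
\end{itemize}
Set $c=d=1$ and $z=2$, and for now let everybody be qualified for everything. Call a valid assignment \emph{split} if the slot agents review the vertex papers and the edge agents review~$Q$.

\begin{lemma}\label{le:split}
There is a split solution if and only if $G$ has a clique of size~$k$.
\end{lemma}

\begin{proof}
A split assignment consists of an ordering $v_1,\dots,v_n$ of $V$, where $b_i$ reviews $p_{v_i}$, and a bijection between the edge agents and~$Q$. Nobody reviews a paper written by an agent of the same kind. So a cycle of length at most two consists of some $b_i$ and some $a_e$. These two form a cycle exactly if $a_e$ reviews some $q_{ij}$ and $v_i\notin e$. Hence, the assignment is a solution exactly if each $q_{ij}$ is reviewed by the agent of the edge $\{v_i,v_j\}$. For a given ordering, such a bijection exists exactly if $v_1,\dots,v_k$ form a clique.
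\end{proof}

It remains to force solutions to be split. Without any conflicts, one more agent and one more paper do this.

\begin{theorem}\label{th:full}
\cfr is NP-hard even if $E_A=A\times P$, $n_A=n_P$, $c=d=1$, and $z=2$.
\end{theorem}

\begin{proof}
Add an agent $g$ as an author of all papers in $Q$, and add a paper $h$ written by all slot agents. Everybody is qualified for everything. We show that this instance has a solution if and only if the previous one has a split solution.

\fwd In a solution, no slot agent reviews its own paper $h$. Suppose that an edge agent $a_e$ reviews~$h$. Then neither $a_e$ nor a slot agent can review any of the $n-2$ papers of~$a_e$. Only $m<n-2$ other agents exist, a contradiction. So $g$ reviews $h$. Now a slot agent reviewing a paper in $Q$ would form a cycle of length two with~$g$. Thus the slot agents review the vertex papers, and deleting $g$ and $h$ leaves a split solution.

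\bwd Extend a split solution by letting $g$ review $h$. The authors of $h$ are slot agents, and they review no paper of~$g$. So no cycle of length at most two arises.
\end{proof}

If co-authorship causes conflicts, nothing needs to be added.

\begin{theorem}\label{th:cof}
\cfr is NP-hard even if every agent is qualified for exactly the papers that no co-author of hers has written, $n_A=n_P$, $c=d=1$, and $z=2$.
\end{theorem}

\begin{proof}
Give the instance of Lemma~\ref{le:split} these qualifications. Co-authors are always of the same kind, so all split assignments remain allowed. Conversely, any two edge agents are co-authors because $n>4$, and every vertex paper is written by some edge agent. So in a solution, no edge agent reviews a vertex paper. Thus every solution is split, and Lemma~\ref{le:split} applies.
\end{proof}

\subsection{One Author and Four Potential Reviewers}
In the last setting, the qualifications form a $4$-regular undirected graph $H$, and $c=d=2$ and $z=3$. A valid assignment has as many reviews as $H$ has edges, and a solution uses no edge in both directions. So the solutions are exactly the orientations of $H$ that have no directed triangle and are \emph{balanced}, meaning that every vertex has two incoming and two outgoing edges.

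\begin{theorem}\label{th:four}
\cfr is NP-hard even if $z=3$, $c=d=2$, $\Delta_A^-=\Delta_P^+=1$, $n_A=n_P$, qualifications are symmetric, and every agent is qualified for exactly four papers.
\end{theorem}

\begin{proof}
In \textsc{Monotone Not-All-Equal 3-Sat}, each clause is a set of three variables, and we seek a truth assignment that gives each clause a true and a false variable. By listing each clause twice, we may assume that each variable occurs at least twice. Order the occurrences of each variable cyclically, and write $o'$ for the successor of an occurrence~$o$.

\construction For each clause $C$, create two adjacent vertices $C^+$ and $C^-$. For each occurrence $o$ of a variable in $C$, create a \emph{diamond}: vertices $u_o,s_o,t_o,v_o$ with all edges except $u_ov_o$. Call $u_o$ and $v_o$ its \emph{tips}, and add the \emph{outer} edges
\[
v_ou_{o'},\qquad t_os_{o'},\qquad C^-u_o,\qquad v_oC^+ . \tag{1}
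\]
The resulting graph $H$ is simple and $4$-regular. The neighbors of each $C^\pm$ are pairwise non-adjacent, and the edges between different diamonds form a matching. So every triangle lies inside a diamond.

\fwd Take a not-all-equal assignment. For an occurrence $o$ of a true variable, orient the diamond along the order $u_o,s_o,t_o,v_o$, and orient each edge in~(1) from its first to its second vertex. For a false variable, reverse all these directions. No triangle is directed, and all diamond vertices are balanced. Finally, orient $C^-\to C^+$ if $C$ has one true variable, and $C^+\to C^-$ if it has two. This balances $C^+$ and~$C^-$.

\bwd Take a balanced orientation without directed triangles, and consider a diamond. Say $s\to t$; the other case is symmetric. As $t$ has just one outer edge, $t\to w$ for some tip $w$, and this forces $s\to w$. As $s$ has just one outer edge, the other tip $w'$ satisfies $w'\to s$, and this forces $w'\to t$. Hence, both outer edges at $w$ point away from the diamond, and both outer edges at $w'$ point into it.

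Call the occurrence $o$ true if $w=v_o$, and false otherwise. The edge $v_ou_{o'}$ points to $u_{o'}$ exactly if $o$ is true, and also exactly if $o'$ is true. So all occurrences of a variable agree, which defines a truth assignment. The edge $v_oC^+$ points to $C^+$ exactly if $o$ is true. As $C^+$ is balanced, the three variables of $C$ are not all equal.
\end{proof}

\section{A Polynomial-Time Solvable Case}\label{sec:easy}
The greedy algorithm of~\cite[Algorithm~2]{BBN} starts with $E'=\emptyset$ and keeps $E'$ $z$-cycle-free and within all capacities. While some paper $p$ has fewer than $d$ reviewers, it takes one of two steps, with all choices arbitrary.
\begin{enumerate}
\item If possible, it adds a review of $p$.
\item Otherwise, it replaces a review $(b,q)$ by two new reviews $(b,p)$ and $(a,q)$, where $a$ has spare capacity.
\end{enumerate}
Set $\alpha=c\Delta_P^+$, $\beta=d\Delta_A^-$, and $\sigma(t)=t+t^2+\dots+t^z$.

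\begin{theorem}\label{th:exists}
The greedy algorithm finds a solution in polynomial time if $cn_A\ge dn_P$ and
\[
c\,\delta_P^-+d\,\delta_A^+\ \ge\ d\,n_P+2cd+\sigma(\alpha)+\sigma(\beta). \tag{2}
\]
\end{theorem}

\begin{proof}
Each step takes polynomial time and enlarges $E'$. So it suffices to show that step~2 is possible whenever step~1 is not. Since $|E'|<dn_P\le cn_A$, some agent $a$ has spare capacity.

Call a pair in $E_A\setminus E'$ \emph{safe} if adding it to $E'$ creates no cycle of length at most~$z$. Let $B$ be the set of agents $b$ for which $(b,p)$ is safe, and let $X$ be the set of papers $q$ for which $(a,q)$ is not a safe pair. Consider paths with fewer than $2z$ edges in $E'\cup E_P$. They lead from $p$ to at most $\sigma(\alpha)/c$ agents, and to $a$ from at most $\sigma(\beta)/d$ papers. Together with~(2), this gives
\[
c|B|\ >\ c(\delta_P^--d)-\sigma(\alpha)\ \ge\ d(n_P-\delta_A^++c)+\sigma(\beta)\ >\ d|X| .
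\]
As step~1 fails, the agents in $B$ write $c|B|$ reviews, while the papers in $X$ receive at most $d|X|$. So some $(b,q)\in E'$ has $b\in B$ and $q\notin X$. Replace it by the safe pairs $(b,p)$ and $(a,q)$. A cycle of length at most $z$ would have to use both of them, and would thus contain a path of old edges from $q$ to~$b$. With $(b,q)$, this path gives an even shorter cycle in the old assignment, which is impossible.
\end{proof}

We now recover~\cite[Theorem~5]{BBN}. Its hypotheses are $cn_A\ge dn_P$, $\delta_A^+>2\beta^z+c$, $\delta_P^->2\alpha^z+d$, and
\[
n_P\le \delta_A^+-2\beta^z-c+(c/d)(\delta_P^--2\alpha^z-d). \tag{3}
\]
Call an instance \emph{degenerate} if $c=d=1$ and $\Delta_A^-\Delta_P^+\in\{1,2\}$.

\begin{corollary}\label{co}
On non-degenerate instances with $cn_A\ge dn_P$ that satisfy~(3), the greedy algorithm finds a solution in polynomial time.
\end{corollary}

\begin{proof}
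Multiplying (3) by $d$ gives (2), provided that $\sigma(\alpha)+\sigma(\beta)\le 2c\alpha^z+2d\beta^z$. This holds if $\alpha\ne1\ne\beta$, since $\sigma(t)\le2t^z$ for integers $t\geq 0$ other than~$1$. Otherwise, say $\alpha=1$, so $\sigma(\alpha)=z$. Non-degeneracy leaves two cases. If $\beta\ge3$, then $z+\sigma(\beta)\le\frac12\beta^z+\frac32\beta^z$. If $\beta=d=2$, then $z+\sigma(\beta)\le 4\cdot2^z$.
\end{proof}

The statement in~\cite{BBN} does not exclude degenerate instances, but it is false for them. The following examples satisfy all four of its hypotheses.

For $\Delta_A^-=\Delta_P^+=1$, take eight agents with one paper each, all qualified for one another, and $z=8$. Every valid assignment is a permutation, so no solution exists.

For $\Delta_A^-=2$ and $\Delta_P^+=1$, take $z=10$ and let $E'\cup E_P$ have two components. One is a path from a paper $p$ through ten agents to a paper without authors. The other is an in-tree with an agent $a$ as its root and ten levels of papers, where each paper has one reviewer and each non-leaf agent writes two papers. All pairs other than authorships and $(a,p)$ are qualified. Then $n_A=n_P=2057$, $\delta_A^+=2054$, and $\delta_P^-=2055$. The algorithm can reach $E'$ by step~1 and is then stuck: a reviewer on the path cannot move to $p$, and $a$ cannot take over a paper in the tree. Reversing all edges and swapping agents with papers gives an example for $\Delta_A^-=1$ and $\Delta_P^+=2$.

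\section{Conclusion}
Three elementary observations explain the four hardness theorems of~\cite{BBN}. An even cycle has two perfect matchings, two groups reviewing each other encode a subgraph problem, and a balanced diamond without directed triangles has one source and one sink. The greedy guarantee follows from comparing the reviews written by one set with those received by another.

Our dense instances, like the original ones, contain papers with many authors and agents with many papers. By Theorem~\ref{th:exists}, this cannot be avoided entirely when there are no conflicts. It would be interesting to determine how fast these two parameters must grow for the problem to become hard.

\end{document}
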